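# A one-shift proof of the shuffle realization of GKLO homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsymbaliuk gave explicit homomorphisms from shuffle algebras to difference operators that extend the GKLO homomorphisms. We give a short, complete proof of his theorem. Each coefficient in his formula is a product over points and pairs of points. For such a formula, multiplicativity in all degrees follows formally from the effect of one shift on one factor. For a simple Lie algebra of any type, this leaves a table with two nontrivial rows. The same lemma proves the toroidal and quiver versions.

## 1. Introduction

**Previous results.** Gerasimov, Kharchev, Lebedev and Oblezin [GKLO] represented quantum loop algebras by difference operators. Finkelberg and Tsymbaliuk [FT1] extended this to shifted algebras. A formula for the image of an arbitrary shuffle element appears in [FT2, Theorem 4.11] for type A and in [FrT, Theorem B.17] for Yangians. It has an elliptic precursor due to Feigin and Odesskii [FO, Proposition 2].

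The general result is Tsymbaliuk's [T, Theorem 2.8], with toroidal and quiver versions in [T, Theorems 3.10, 4.8, 5.7]. Each theorem has a positive and a negative half. The first of these eight statements is proved by "a tedious straightforward verification", which is not printed. The other seven are said to be analogous.

The quiver case has recently been revisited. Muthiah and Weekes [MW, §5] treat its rational version, starting from a formula for specializations of a shuffle product. Jindal and Neguţ use the trigonometric version in [JN1] and quote the rational version in [JN2, Theorem 2.9]. These settings do not include the non-simply-laced cases of [T, Theorem 2.8].

**What is new.** The labour in a direct verification lies in the prefactors. For two arbitrary multi-indices, one has to shift, split and recombine several multiply indexed products while tracking powers of $q$.

Lemma 2 removes this calculation. We distribute the powers of $q$ among pairs of points, after which the required identity follows from a relation (S) that involves a single shift and no multi-index. No product whose length depends on the degrees is ever evaluated. The proof uses no residues, wheel conditions, generation theorems or quantum group relations. It gives all eight statements on the full shuffle algebras, with the normalizations and target rings of [T].

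**Credit.** The observation that only initial segments of strings contribute to a shuffle product is standard, and it is proved for rational quiver algebras in [MW, §5]. The bookkeeping by points and pairs is modelled on Wick's theorem for vertex operators. Relation (S) is a refinement of the Feigin–Odesskii exchange relations recalled in [T, Remark 2.10]. For quivers, our function $R$ is, up to constants, the renormalized kernel of [JN1, Proposition 3.1]. The simplification claimed here is the reduction to (S); we do not attempt a line-by-line comparison with [MW] or [JN1].

## 2. The theorem

### The shuffle algebra

Let $\Bbbk=\mathbb C(q)$, and let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of a simple Lie algebra. Put $q_i=q^{\mathsf d_i}$, where the $\mathsf d_i$ are the symmetrizers, so that $q_i^{c_{ij}}=q_j^{c_{ji}}$. Replace the multiple edges of the Dynkin diagram by simple ones and fix an orientation.

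Variables carry colours in $I$. **Throughout, $x$ has colour $i$ and $y$ has colour $j$.** Write $x\to y$ if $i\to j$, and put
$$\zeta(x,y)=\frac{x-q_i^{-c_{ij}}y}{x-y}.$$
For a function $f$ of two variables, write $f(X',X'')=\prod_{x\in X',\,y\in X''}f(x,y)$.

For $k\in\mathbb N^I$, take $k_i$ variables of each colour $i$. The space $\mathbb S_k$ consists of the functions $f/\prod_{x\to y}(x-y)$, where $f$ is a Laurent polynomial over $\Bbbk$ that is symmetric in each colour. We write $E(X)$ for the value of $E\in\mathbb S_k$ on a coloured set $X$, and put $E(X)=0$ if the colour count of $X$ is not $k$. The product on $\mathbb S=\bigoplus_k\mathbb S_k$ is
$$(E\star F)(X)=\sum_{X=X'\sqcup X''}E(X')\,F(X'')\,\zeta(X',X''). \tag{1}$$
This is the usual symmetrization formula with equal terms collected. The product of $\mathbb S^{\rm op}$ is (1) with kernel $\zeta(y,x)$.

### Difference operators

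Fix $a_i\in\mathbb N$ and let $A=\{(i,r): i\in I,\ 1\le r\le a_i\}$. The index $\alpha=(i,r)$ has colour $i$. Let $K=\Bbbk(w_\alpha^{1/2}:\alpha\in A)$. The automorphism $D_\alpha$ multiplies $w_\alpha^{1/2}$ by $q_i$ and fixes the other generators. We work in the ring $\bigoplus_{m\in\mathbb Z^A}KD^m$, where $D^mf=D^m(f)D^m$.

Let $\mathcal A$ be the subalgebra generated by the $w_\alpha^{\pm1/2}$, the $D_\alpha^{\pm1}$, and all $(w_{i,r}-q_i^nw_{i,s})^{-1}$ with $r\ne s$ and $n\in\mathbb Z$. To obtain $\mathcal A'$, also invert all $w_{i,r}-q^nw_{j,s}$ with $i,j$ adjacent.

Fix $Z_i(z)\in\Bbbk[z^{-1}]$. In [T], the $a_i$ and $Z_i$ come from a choice of coweights and parameters, but their form plays no role here. Put $W_i(z)=\prod_r(1-w_{i,r}/z)$, and let $W_{i,r}$ be the same product without its $r$-th factor. Define
$$V_{ji}(z)=\prod_{s=1}^{a_j}w_{j,s}^{c_{ji}/2}\prod_{p=1}^{-c_{ji}}W_j(q_j^{-c_{ji}-2p}z),$$
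$$Y^+_{i,r}(z)=\frac{Z_i(z)\prod_{s}w_{i,s}}{q_i-q_i^{-1}}\cdot\frac{\prod_{j:\,j\to i}V_{ji}(z)}{W_{i,r}(z)},\qquad
Y^-_{i,r}(z)=\frac1{1-q_i^2}\cdot\frac{\prod_{j:\,i\to j}V_{ji}(z)}{W_{i,r}(q_i^{-2}z)}.$$
These are the functions $Y_{i,r}$ and $Y'_{i,r}$ of [T]. To treat both signs together, put
$$(u_\alpha,T_\alpha)=\begin{cases}(w_\alpha,\ D_\alpha^{-1})&\text{for the sign }+,\\ (D_\alpha(w_\alpha),\ D_\alpha)&\text{for the sign }-.\end{cases}$$

Let $U^+$ and $U^-$ be the subalgebras of the shifted quantum affine algebra generated by the $e_{i,n}$ and by the $f_{i,n}$, respectively. The standard homomorphisms $\Upsilon:U^+\to\mathbb S$ and $\Upsilon:U^-\to\mathbb S^{\rm op}$ send these generators to $x^n$, in one variable of colour $i$. The GKLO homomorphism $\widetilde\Phi$ of [FT1, Theorem 7.1] sends them to
$$\sum_{\alpha\text{ of colour }i}u_\alpha^n\,Y^\pm_\alpha(u_\alpha)\,T_\alpha\ \in\mathcal A. \tag{2}$$
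The maps $\Upsilon$ and $\widetilde\Phi$ enter only in the last assertion of the theorem.

### Strings

The *string* $\alpha$ is the sequence of *points* $u_\alpha,T_\alpha(u_\alpha),T_\alpha^2(u_\alpha),\dots$, all with the colour of $\alpha$. It is $w_\alpha,q_i^{-2}w_\alpha,\dots$ for the sign $+$, and $q_i^2w_\alpha,q_i^4w_\alpha,\dots$ for the sign $-$.

For $m\in\mathbb N^A$, let $X_m$ consist of the first $m_\alpha$ points of each string $\alpha$. For a finite set $X$ of points, let $Y^\pm(X)$ be the product of the values $Y^\pm_\alpha(x)$ over $x\in X$, where $\alpha$ is the string of $x$.

Write $x\prec y$ if $x$ precedes $y$ on the same string. Write $x\parallel y$ if $x$ and $y$ lie on different strings of the same colour.

**Theorem 1** ([T, Theorem 2.8]). *For $E\in\mathbb S_k$, define*
$$\Phi^+(E)=\prod_iq_i^{k_i-k_i^2}\sum_mE(X_m)\,Y^+(X_m)\prod_{x\prec y}\frac1{\zeta(x,y)}\prod_{x\parallel y}\frac1{\zeta(x,y)}\prod_{x\to y}\frac1{\zeta(y,x)}\;D^{-m},$$
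$$\Phi^-(E)=\sum_mE(X_m)\,Y^-(X_m)\prod_{x\prec y}\frac1{\zeta(y,x)}\prod_{x\parallel y}\frac{q_i^{-1}}{\zeta(y,x)}\prod_{x\to y}\frac1{\zeta(y,x)}\;D^{m},$$
*where $(x,y)$ runs over ordered pairs in $X_m$. Then $\Phi^+:\mathbb S\to\mathcal A'$ and $\Phi^-:\mathbb S^{\rm op}\to\mathcal A'$ are algebra homomorphisms. Moreover, $\Phi^\pm\circ\Upsilon=\widetilde\Phi|_{U^\pm}$, and these compositions take values in $\mathcal A$.*

## 3. The one-shift lemma

In this section, $K\supset\Bbbk$ are arbitrary fields and the $T_\alpha$ are commuting $\Bbbk$-automorphisms of $K$. Each $u_\alpha\in K$ is fixed by $T_\beta$ for $\beta\ne\alpha$. Define strings and $X_m$ as above, and assume that all their points are distinct. Then
$$X_{m+n}=X_m\sqcup T^m(X_n). \tag{3}$$
The $T_\alpha$ act on $K(z)$ through the coefficients, fixing $z$.

Let $\zeta$ be any rational kernel over $\Bbbk$, depending on the colours of its arguments. Choose

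- *point weights* $Y_\alpha(z)\in K(z)$;
- *pair weights* $P_{\alpha\beta}(x,y)\in\Bbbk(x,y)$, with $P_{\alpha\beta}(x,y)=P_{\beta\alpha}(y,x)$ for $\alpha\neq\beta$.

We omit subscripts when the strings of the arguments determine them. For a finite set $X$ of points, put
$$Y(X)=\prod_{x\in X}Y(x),\qquad P(X)=\prod_{\{x,y\}\subset X}P(x,y).$$
The second product is over two-element subsets, and a pair on one string is written with $x\prec y$. We assume that these weights are regular wherever they are evaluated in such products, and that $\zeta$ is regular at pairs of distinct points. Define
$$\Phi(E)=\sum_{m\in\mathbb N^A}E(X_m)\,Y(X_m)\,P(X_m)\,T^m. \tag{4}$$

**Lemma 2.** *Assume the following.*

**(Z)** *$\zeta(x,y)=0$ whenever $x$ immediately follows $y$ on a string.*

**(S)** *For all $\alpha,\beta\in A$, with $z$ given the colour of $\beta$,*
$$(T_\alpha Y_\beta)(z)=Y_\beta(z)\,\zeta(u_\alpha,z)\,P_{\alpha\beta}(u_\alpha,z).$$

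*Then $\Phi(E)\Phi(F)=\Phi(E\star F)$ for all colour-symmetric rational functions $E,F$ over $\Bbbk$ that are regular at tuples of distinct points.*

*Proof.* Increasing $m_\alpha$ by one adds the point $T^m(u_\alpha)$ to $X_m$. Applying $T^m$ to (S) therefore gives, by induction on $m$,
$$(T^mY_\beta)(z)=Y_\beta(z)\prod_{x\in X_m}\zeta(x,z)P(x,z).$$
Put $X'=X_m$ and $X''=T^m(X_n)$. Evaluating at the points of $X''$ and multiplying, we get
$$T^m\big(Y(X_n)\big)=Y(X'')\,\zeta(X',X'')\,P(X',X'').$$
All factors are regular, because $X'$ precedes $X''$ on each string.

Since $F$ and $P$ are defined over $\Bbbk$, the shift $T^m$ sends $F(X_n)P(X_n)$ to $F(X'')P(X'')$. By (3), a pair in $X_{m+n}$ lies in $X'$, lies in $X''$, or meets both. Hence $P(X')P(X'')P(X',X'')=P(X_{m+n})$, and so
$$\Phi(E)\Phi(F)=\sum_{m,n}\Big[E(X')F(X'')\zeta(X',X'')\Big]\,Y(X_{m+n})\,P(X_{m+n})\,T^{m+n}.$$

Now evaluate (1) at $X=X_l$. Every term is regular. By (Z), a term vanishes unless its first subset is closed under taking predecessors, that is, unless this subset is $X_m$ for some $m\le l$. Thus the brackets with $m+n=l$ add up to $(E\star F)(X_l)$. ∎

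## 4. Proof of Theorem 1

We apply Lemma 2 with kernel $\zeta(x,y)$ for the sign $+$, and with kernel $\zeta(y,x)$ for the sign $-$. Condition (Z) holds for both signs, because $\zeta(q_i^{-2}y,y)=0$ for arguments of the same colour $i$.

**The pair weights.** The factor $q_i^{k_i-k_i^2}$ contributes $q_i^{-2}$ for each unordered pair of points of colour $i$. Hence both $\Phi^\pm$ have the form (4). On a single string, the pair weight is $q_i^{-2}/\zeta(x,y)$ for $\Phi^+$ and $1/\zeta(y,x)$ for $\Phi^-$. On different strings it is the same for both signs:
$$P(x,y)=\begin{cases}q_i^{-2}/\big(\zeta(x,y)\zeta(y,x)\big)&i=j,\\ 1/\zeta(y,x)&i\to j,\\ 1/\zeta(x,y)&j\to i,\\ 1&\text{otherwise.}\end{cases}$$
This is symmetric, as required.

On one string, the inverted values of $\zeta$ are the nonzero scalars $(q_i^{2n}-q_i^{-2})/(q_i^{2n}-1)$ with $n\geq1$. Every other denominator of $E$, $Y^\pm$, $P$ or $\zeta$ specializes to a product of nonzero scalars, monomials and binomials inverted in $\mathcal A'$. So the regularity assumptions hold, and $\Phi^\pm$ take values in $\mathcal A'$.

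**Condition (S) for $\alpha=\beta$.** It says that $T_\alpha$ multiplies $Y_\alpha^+(z)$ by $q_i^{-2}$ and fixes $Y^-_\alpha(z)$. Indeed, $w_\alpha$ occurs in $Y_\alpha^+(z)$ only as an overall factor, and does not occur in $Y_\alpha^-(z)$.

**Condition (S) for $\alpha\ne\beta$.** Let $\alpha,\beta$ have colours $i,j$, and put $R(x,y)=\zeta(x,y)P(x,y)$.

- For the sign $+$, put $x=u_\alpha$, and let $g^+$ be the factor of $Y^+_\beta(y)$ that depends on $x$.
- For the sign $-$, put $y=u_\beta$, and let $g^-$ be the factor of $Y^-_\alpha(x)$ that depends on $y$.

In each case the other variable is an indeterminate, and factors fixed by the shift are dropped. By the symmetry of $P$, condition (S) for the two signs reads
$$\frac{T_\alpha g^+}{g^+}=R(x,y),\qquad \frac{T_\beta g^-}{g^-}=R(x,y). \tag{5}$$
The shifts are $x\mapsto q_i^{-2}x$ in the first equation and $y\mapsto q_j^2y$ in the second. For $i\to j$, put $c=-c_{ij}$, $c'=-c_{ji}$ and $Q=q_i^c=q_j^{c'}$. The definitions give:

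| Colours | $g^+$ | $g^-$ | $R(x,y)$ |
|---|---|---|---|
| $i=j$ | $\dfrac{x}{y-x}$ | $\dfrac1{x-y}$ | $\dfrac{q_i^{-2}}{\zeta(y,x)}=\dfrac{x-y}{x-q_i^2y}$ |
| $i\to j$ | $x^{-c/2}\prod_{p=1}^{c}(y-q_i^{2p-c}x)$ | $y^{-c'/2}\prod_{p=0}^{c'-1}(x-q_j^{2p-c'}y)$ | $\dfrac{\zeta(x,y)}{\zeta(y,x)}=\dfrac{x-Qy}{Qx-y}$ |
| otherwise | $1$ | $1$ | $1$ |

In the first row, (5) is immediate. In the second row, each shift moves the range of $p$ by one, so the two ratios are
$$Q\,\frac{y-Q^{-1}x}{y-Qx}\qquad\text{and}\qquad Q^{-1}\,\frac{x-Qy}{x-Q^{-1}y}.$$
Both equal $R(x,y)$. By Lemma 2 the maps $\Phi^\pm$ are multiplicative, and they clearly preserve $1$.

**Comparison with GKLO.** For $E=x^n$ there are no pairs, and (4) is exactly (2). Thus $\Phi^\pm\circ\Upsilon$ and $\widetilde\Phi$ agree on the generators of $U^\pm$, which they send into $\mathcal A$. ∎

## 5. The toroidal and quiver versions

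Now $\Bbbk=\mathbb C$. We recall the data of [T] for each family. The pairs $(u_\alpha,T_\alpha)$ are defined as in Section 2, and $K$ is the fraction field of the coefficient ring of the difference operators. The GKLO maps of [T, Propositions 3.4, 4.3, 5.3] are again given on the generators of $U^\pm$ by (2).

**Theorem 3** ([T, Theorems 3.10, 4.8, 5.7]). *All conclusions of Theorem 1 hold for the three families below.*

The comparison with GKLO is unchanged. In each case, (Z) is visible from a linear factor of $\zeta$. It remains to identify the pair weights, check (S), and inspect the denominators.

### Toroidal $\mathfrak{sl}_N$, $N\ge3$

Take $I=\mathbb Z/N$ with the affine Cartan matrix and any orientation of the cycle. Let $q,d\in\mathbb C^\times$, where $q_i=q$ is not a root of unity. Put $\epsilon_{i,i\pm1}=d^{\mp1}$. There are three changes to Section 2.

- For $j=i+1$ and $j=i-1$, the kernel $\zeta(x,y)$ is $\frac{d^{-1}x-qy}{x-y}$ and $\frac{x-qd^{-1}y}{x-y}$, respectively.
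- $V_{ji}(z)$ is replaced by $V_{ji}(\epsilon_{ij}z)$.
- $\mathcal A'$ is obtained from $\mathcal A$ by inverting all $\epsilon_{ij}w_{i,r}-q^{2n+1}w_{j,s}$ with $i,j$ adjacent.

The formulas for $\Phi^\pm$, and hence for $P$, are unchanged. In the table, only the second row changes. It has $c=c'=1$, and $x$ is replaced by $\epsilon_{ij}x$ in $g^\pm$. The same replacement occurs in
$$R(x,y)=\frac{\zeta(x,y)}{\zeta(y,x)}=\frac{\epsilon_{ij}x-qy}{q\epsilon_{ij}x-y},$$
so (5) still holds.

For $x\to y$, the denominator $x-y$ of $E$ cancels against the numerator of $P(x,y)$. The remaining denominators are invertible in $\mathcal A'$.

### Toroidal $\mathfrak{gl}_1$

There is one colour. Let $q_1q_2q_3=1$, with no $q_\nu$ a root of unity, and let $D_r(w_r)=q_1w_r$. Elements of $\mathbb S$ are symmetric Laurent polynomials divided by $\prod_{r\ne s}(x_r-x_s)$. The data are
$$\zeta(x,y)=\prod_{\nu=1}^3\frac{x-q_\nu^{-1}y}{x-y},$$
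$$Y_r^+(z)=\frac{-Z(z)}{1-q_1^{-1}}\prod_{s\ne r}\frac{z-q_2^{-1}w_s}{z-w_s},\qquad Y_r^-(z)=\frac1{1-q_1}\prod_{s\ne r}\frac{z-q_1q_2w_s}{z-q_1w_s}.$$
For $r\ne s$, the ring $\mathcal A$ inverts $w_r-q_1^nw_s$, and $\mathcal A'$ also inverts $w_r-q_1^nq_2w_s$.

The maps of [T, Theorem 3.10] have the form (4). On one string, the pair weight is $1/\zeta(x,y)$ for the sign $+$ and $1/\zeta(y,x)$ for the sign $-$. On different strings it is
$$P(x,y)=\frac{q_3(x-y)^4}{\prod_{\nu=1}^2(x-q_\nu^{-1}y)(y-q_\nu^{-1}x)},$$
which is written $\varphi(x/y)^{-1}\varphi(y/x)^{-1}$ in [T].

These formulas divide by $\zeta(q_1^n,1)$ for all $n\ge1$. They are therefore defined exactly when $q_2\notin q_1^{\mathbb Z}$. We assume this condition, which is implicit in [T]. All denominators are then invertible in $\mathcal A'$.

On one string, (S) holds because $Y_r^\pm(z)$ does not involve $w_r$. On different strings,
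$$g^+=\frac{y-q_2^{-1}x}{y-x},\qquad g^-=\frac{x-q_2y}{x-y},$$
$$R(x,y)=\frac{(y-q_3x)(y-x)}{(y-q_1^{-1}x)(y-q_2^{-1}x)}=\frac{(x-q_3^{-1}y)(x-y)}{(x-q_1y)(x-q_2y)}.$$
The first expression is the ratio for $g^+$ under $x\mapsto q_1^{-1}x$. The second is the ratio for $g^-$ under $y\mapsto q_1y$. This proves (5).

### Quivers

Take a finite quiver with vertex set $I$, allowing loops and multiple edges. Let $q\in\mathbb C^\times$ not be a root of unity, and give each edge a parameter $t_e$ with $|q|<|t_e|<1$. The algebra $\mathbb S$ consists of colour-symmetric Laurent polynomials, and $D_\alpha(w_\alpha)=q^{-1}w_\alpha$. Put
$$\theta_{ij}=\prod_{e:i\to j}t_e,\qquad h_{ij}(v)=\frac{\prod_{e:i\to j}(1-t_ev)}{(1-v)^{\delta_{ij}}},\qquad \varphi_{ij}(v)=\frac{\theta_{ij}}{(1-v/q)^{\delta_{ij}}\,h_{ij}(v)}.$$
Let $\gamma_{ij}=\sum_{e:i\to j}\log_qt_e$ for $i\ne j$, and let $\gamma_{ii}=0$. With $\alpha$ of colour $i$ and $\beta$ of colour $j$, the data of [T] are
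$$\zeta(x,y)=\varphi_{ij}(x/y)^{-1}\prod_{e:j\to i}\Big(1-\frac{t_ey}{qx}\Big),$$
$$Y^+_\alpha(z)=Z_i(z)\prod_{\beta\ne\alpha}\theta_{ij}^{-1}w_\beta^{\gamma_{ij}}\,h_{ij}\Big(\frac z{w_\beta}\Big),\qquad Y^-_\alpha(z)=\prod_{\beta\ne\alpha}w_\beta^{-\gamma_{ji}}\,h_{ji}\Big(\frac{w_\beta}{qz}\Big).$$
The ring $\mathcal A$ contains the formal powers $(\prod_sw_{j,s})^{\gamma}$ occurring here, and $D_{j,s}$ multiplies such a power by $q^{-\gamma}$. It inverts $w_{i,r}-q^nw_{i,s}$ for $r\ne s$. The ring $\mathcal A'$ also inverts $w_{i,r}-t_e^{-1}q^nw_{j,s}$ for each edge $e:i\to j$.

The formulas of [T, Theorem 5.7] have the overall factor $\prod_i\theta_{ii}^{-\binom{k_i}2}$. Distributing it among the pairs of equal colour puts them in the form (4). On one string, the resulting weight is $1/\zeta(x,y)$ for the sign $+$ and $1/\zeta(y,x)$ for the sign $-$. Its values are finite because $t_e\notin q^{\mathbb Z}$. On different strings the weight is
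$$P(x,y)=\theta_{ii}^{-\delta_{ij}}\,\varphi_{ij}(x/y)\,\varphi_{ji}(y/x).$$
All denominators are invertible in $\mathcal A'$.

On one string, (S) holds because $Y_\alpha^\pm(z)$ does not involve $w_\alpha$. On different strings, put $v=y/x$. Then
$$g^+=x^{\gamma_{ji}}h_{ji}(v),\qquad g^-=y^{-\gamma_{ji}}h_{ji}(v),\qquad R(x,y)=q^{\gamma_{ji}}\,\frac{h_{ji}(v/q)}{h_{ji}(v)}.$$
The shifts $x\mapsto qx$ and $y\mapsto y/q$ both send $v$ to $v/q$, and each multiplies the corresponding monomial by $q^{\gamma_{ji}}$. This proves (5) and completes the proof of Theorem 3. ∎

**Remark (additive shifts).** Lemma 2 also applies to rational quiver shuffle algebras of the kind studied in [MW, JN2]. Let $K=\Bbbk(u_\alpha:\alpha\in A)$ have characteristic zero, and let $T_\alpha(u_\alpha)=u_\alpha-\hbar$ with $\hbar\in\Bbbk^\times$. Choose nonzero polynomials $f_{ij}$ such that no $f_{ii}$ has a zero in $\hbar\mathbb Z$. Put
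$$\zeta(x,y)=\Big(\frac{x-y+\hbar}{x-y}\Big)^{\delta_{ij}}f_{ij}(y-x+\hbar)f_{ji}(x-y),\qquad Y_\beta(z)=\prod_{\alpha\ne\beta}\frac{f_{ij}(z-u_\alpha)}{(z-u_\alpha)^{\delta_{ij}}}.$$
Condition (Z) is clear. Condition (S) holds with $P=1/\zeta$ on one string and with
$$P(x,y)=\Big(\frac{(x-y)^2}{(x-y)^2-\hbar^2}\Big)^{\delta_{ij}}\frac1{f_{ij}(y-x)f_{ji}(x-y)}$$
on different strings. This weight is symmetric, so (4) is a homomorphism on the shuffle algebra of colour-symmetric polynomials.
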